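\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{Indefinite Einstein metrics on products with nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\n}{\lie{n}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
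\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every closed manifold $M$ and every real number $\lambda$ there is a compact nilmanifold $F$ such that $M\times F$ carries a pseudo-Riemannian Einstein metric with Einstein constant $\lambda$. The slices $M\times\{p\}$ are totally geodesic, and the metrics that arise on them are dense among all metrics on $M$. Thus, every closed manifold is the orbit space of an indefinite Einstein manifold with nilpotent symmetry, in contrast with the Riemannian splitting theorems.

In the homogeneous setting, the same method shows that every nilpotent Lie algebra is a direct summand of a nilsoliton with $\lambda\neq0$. It is a direct summand of an Einstein nilpotent Lie algebra of nonzero scalar curvature if and only if all its derivations are traceless. We also answer two questions of Conti and Rossi on indefinite nilsolitons.
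\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C25; \emph{Secondary} 53C50, 53C30, 22E25, 14P05}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}
A compact nilmanifold is the quotient of a simply connected nilpotent Lie group by a lattice. In Riemannian signature, nilpotent groups enter the theory of Einstein metrics through the \emph{nilsoliton} equation
\begin{equation}
\label{eqn:nilsoliton}
\Ric=\lambda\id+D,\qquad \lambda\in\R,\ D\in\Der\g,
\end{equation}
which characterizes the nilradicals $\g$ of Einstein solvmanifolds (\cite{Heber,LauretSoliton,LauretStandard}). The existence of a solution is a stability condition on the Lie bracket; it often fails, and it is inherited by direct summands (\cite{Nikolayevsky}).

This rigidity survives when homogeneity is dropped. Suppose that a connected Lie group acts properly and isometrically, with compact orbit space, on a Riemannian Einstein manifold of negative scalar curvature. C.~B\"ohm and R.~Lafuente proved that if the group is unimodular it must be semisimple, which rules out nilpotent groups (\cite{BL,BLunimodular}). M.~Martinez Wagner has recently shown that, for any group, the manifold is the Riemannian product of a homogeneous space and the orbit space, so the latter is itself Einstein (\cite{MW}).

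\smallskip
Much less is known for indefinite metrics. D.~Conti and F.A.~Rossi found the first nilpotent Lie algebras with an Einstein metric of nonzero scalar curvature, and proved that all derivations of such a Lie algebra are traceless (\cite{CREinstein}). Further examples appear in \cite{CRNice,FFS}; they rely on a nice basis or on computations in a fixed dimension. In \cite{CR}, Conti and Rossi determined algebraic constraints on the derivation in~\eqref{eqn:nilsoliton}, and showed that indefinite nilsolitons correspond to a class of Einstein solvmanifolds, called pseudo-Iwasawa; solvmanifolds outside this class are constructed in \cite{CRS}. These results do not say which nilpotent Lie algebras actually occur.

Over an arbitrary manifold, the existence results that we know of produce noncompact Einstein spaces. An analytic metric embeds locally as a hypersurface in an Einstein manifold (\cite{DahiaRomero}), and a projective structure determines a neutral Einstein metric on a bundle of affine spaces (\cite{DunajskiMettler}).

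In this paper we show that both kinds of Riemannian rigidity disappear in indefinite signature, provided that one is allowed to choose a nilpotent factor.
\begin{itemize}[leftmargin=\parindent]
\item \emph{For every closed manifold $M$ and every $\lambda\in\R$ there is a compact nilmanifold $F$ of step three such that $M\times F$ has an Einstein metric with Einstein constant $\lambda$} (Theorem~\ref{thm:main}). On the cover $M\times G$, where $G$ is the nilpotent group, the metric is $G$-invariant. The slices $M\times\{p\}$ are totally geodesic, and their metric can be taken arbitrarily close to any given metric on $M$, of any signature.

\item \emph{Every nilpotent Lie algebra is a direct summand of a nilsoliton with $\lambda\neq0$} (Theorem~\ref{thm:summand}), and of the nilradical of a pseudo-Iwasawa Einstein solvmanifold (Corollary~\ref{cor:solv}). The complementary summand cannot be omitted in general (Example~\ref{ex:needed}).

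\item \emph{A nilpotent Lie algebra is a direct summand of an Einstein nilpotent Lie algebra of nonzero scalar curvature if and only if all its derivations are traceless} (Corollary~\ref{cor:einstein}). In this sense, the obstruction of \cite{CREinstein} is the only one.

\item There is a nilsoliton with $\lambda\neq0$ whose derivation $D$ is nilpotent and nonzero, and there is a Lie algebra with two nilsoliton metrics whose Einstein extensions are not isomorphic as Lie algebras (Proposition~\ref{prop:questions}). Both questions were left open in \cite{CR}.
\end{itemize}

Our strategy is to choose the metric first and then solve for the Lie algebra. The Ricci operator of a nilpotent Lie algebra is the gradient of a function on the space of metrics. We prove that, by enlarging the Lie algebra, one can add to this function an arbitrary cubic polynomial of a certain type (Proposition~\ref{prop:superposition}). On $M\times F$, the function acts as the potential of a system of scalar fields on $M$. Each field that is introduced to produce a term of the potential must obey its own field equation, so the difficulty is to close the system with finitely many fields. For algebraic metrics on $M$ this is possible, because the Laplacian raises degrees by a bounded amount, and the one compatibility condition that remains is the contracted Bianchi identity.

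Several ingredients have a history. The variational description of the Ricci operator is taken from \cite{Heber,LauretSoliton,CREinstein}. Making two brackets share at most one index, so that they do not interact, is the idea behind nice bases (\cite{LauretWill,Nikolayevsky}) and the involutions of \cite{CdBR}. Prescribing a scalar field and reconstructing its potential is a familiar device in cosmology (\cite{EllisMadsen}), and our algebraic models are obtained by the method of J.~Nash~\cite{Nash}.

The nilpotent factors that we construct have neutral signature and very large dimension. We do not know whether the number of timelike directions can be bounded. Our results also leave open whether every nilpotent Lie algebra, with no summand added, has a Ricci-flat metric (see \cite{Conti}).

\section{Paired Lie algebras and the Ricci tensor}
\label{sec:paired}
All Lie algebras are real and finite-dimensional, and a metric is a nondegenerate symmetric bilinear form. Given a covector $\alpha$ and a vector $x$, we denote by $\alpha\otimes x$ the endomorphism $v\mapsto\alpha(v)x$. If $\{E_a\}$, $\{E^a\}$ are dual bases of a nilpotent metric Lie algebra, then (see \cite[Lemma~1.1]{CREinstein})
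\begin{equation}
\label{eqn:ricci}
\ric(u,v)=\frac14\sum_{a,b}\langle[E_a,E_b],u\rangle\langle[E^a,E^b],v\rangle-\frac12\sum_a\langle[u,E_a],[v,E^a]\rangle .
\end{equation}
This expression is quadratic in the bracket. We will work with a class of metrics for which it is bilinear in two independent brackets.

\begin{definition}
A \emph{paired Lie algebra} is a direct sum $\n=\n_+\oplus\n_-$ of two nilpotent Lie algebras of the same dimension. A \emph{pairing} is a linear isomorphism $\phi\colon\n_+\to\n_-^*$. It determines the neutral metric on $\n$ for which $\n_\pm$ are isotropic and $\langle v,\eta\rangle=\phi(v)(\eta)$ for $v\in\n_+$, $\eta\in\n_-$.
\end{definition}
A pairing identifies $\n_-$ with $\n_+^*$. The bracket of $\n_-$ is then described by a linear map $\nu\colon\n_+\to\Lambda^2\n_+$, through $[\xi,\xi'](v)=(\xi\wedge\xi')(\nu(v))$; here $(\xi\wedge\xi')(x\wedge y)=\xi(x)\xi'(y)-\xi(y)\xi'(x)$.

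If $f$ is a smooth function on the space of pairings, its \emph{gradient} at $\phi$ is the endomorphism $\grad f$ of $\n_+$ such that
\[\frac{d}{dt}\Big|_{t=0}f(\phi\circ e^{tX})=\Tr(\grad f\circ X),\qquad X\in\lie{gl}(\n_+).\]
Choosing bases $\{e_i\}$ of $\n_+$ and $\{e^i\}$ of $\n_-$ which are dual relative to $\phi$, we set
\[W(\phi)=\frac14\sum_{i,j}\langle[e_i,e_j],[e^i,e^j]\rangle.\]

\begin{lemma}
\label{lemma:gradient}
The Ricci operator of a pairing is $R\oplus R^T$, where $R=\grad W$ acts on $\n_+$ and its transpose $R^T$ acts on $\n_-$. The operator $R$ is linear in $\nu$; a summand $\xi\otimes(x\wedge y)$ of $\nu$ contributes
\begin{equation}
\label{eqn:summand}
v\mapsto\frac12\bigl(\xi(v)[x,y]-\xi([v,y])x-\xi([x,v])y\bigr).
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eqn:ricci}, $\ric$ vanishes on $\n_+\times\n_+$ and $\n_-\times\n_-$, so $\Ric=R\oplus R^T$ for some $R$. For $v\in\n_+$ and $\eta\in\n_-$,
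\[\ric(v,\eta)=\frac14\sum_{i,j}\langle v,[e^i,e^j]\rangle\langle[e_i,e_j],\eta\rangle-\frac12\sum_j\langle[v,e_j],[\eta,e^j]\rangle.\]
Therefore
\[\Tr(RX)=\sum_k\ric(Xe_k,e^k)=\frac14\sum_{i,j}\bigl\langle X[e_i,e_j]-[Xe_i,e_j]-[e_i,Xe_j],[e^i,e^j]\bigr\rangle.\]
This is the derivative of $W(\phi\circ e^{tX})$, because $\{e^{-tX}e_i\}$ and $\{e^i\}$ are dual relative to $\phi\circ e^{tX}$. For $\nu=\xi\otimes(x\wedge y)$ the right-hand side equals $\frac12\xi(X[x,y]-[Xx,y]-[x,Xy])$, which gives~\eqref{eqn:summand}.
\end{proof}

New brackets can be attached to a Lie algebra along closed one-forms and central vectors. We record the places where this is allowed as follows.
\begin{definition}
A \emph{system of ports} on a paired Lie algebra consists of central subspaces $Z_\pm\subset\n_\pm$ and subspaces $C_\pm\subset\n_\pm^*$ that annihilate $[\n_\pm,\n_\pm]+Z_\pm$. The functions on the space of pairings
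\[\iota(\phi)=\alpha(\phi^{-1}\alpha'),\quad \alpha\in C_+,\ \alpha'\in C_-,\qquad\quad o(\phi)=\phi(z)(z'),\quad z\in Z_+,\ z'\in Z_-\]
are called \emph{inputs} and \emph{outputs} respectively. A \emph{cubic} with $S$ terms is an expression $c=\sum_{s=1}^Sk_s\,\iota_s\iota_s'o_s$, where the $k_s$ are real numbers, $\iota_s,\iota_s'$ are inputs and $o_s$ is an output.
\end{definition}
Writing $x=\phi^{-1}\alpha'$ and $\zeta=\phi(\cdot)(z')$, we have
\begin{equation}
\label{eqn:gradports}
\grad\iota=-\alpha\otimes x,\qquad \grad o=\zeta\otimes z.
\end{equation}
Paired Lie algebras, ports and pairings can be combined by direct sums. At a direct sum of pairings, $\grad W$ is the direct sum of the gradients, and the gradient of an input or output of one summand can be computed in that summand.

Fix a cubic $c$ with $S$ terms, where $\iota_s$, $\iota_s'$, $o_s$ are defined by $(\alpha_s,\alpha'_s)$, $(\beta_s,\beta'_s)$, $(z_s,z'_s)$. Let $\Gamma=(\Z/7\Z)^S$, with standard generators $\epsilon_1,\dotsc,\epsilon_S$. Let $\hat\n_\pm$ be the direct sum of copies of $\n_\pm$ indexed by $\Gamma$; a superscript $\gamma$ will indicate the copy. To the bracket of the direct sum we add, on $\hat\n_+$ and $\hat\n_-$ respectively,
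\begin{equation}
\label{eqn:newbrackets}
\sum_{s,\gamma}\bigl(\alpha_s^{\gamma}\wedge\beta_s^{\gamma+\epsilon_s}\bigr)\otimes z_s^{\gamma+3\epsilon_s},\qquad
\sum_{s,\gamma}2k_s\bigl((\alpha'_s)^{\gamma}\wedge(\beta'_s)^{\gamma+\epsilon_s}\bigr)\otimes (z'_s)^{\gamma+3\epsilon_s}.
\end{equation}
A pairing $\phi$ on $\n$ defines a pairing $\hat\phi$ on $\hat\n=\hat\n_+\oplus\hat\n_-$, equal to $\phi$ on each copy. Notice that the bracket of $\hat\n$ does not depend on $\phi$.

\begin{proposition}
\label{prop:superposition}
The space $\hat\n$ is a paired Lie algebra, with the same triple brackets $[[u,v],w]$ as the direct sum, and the copies of the ports of $\n$ span a system of ports on $\hat\n$. For every pairing $\phi$ on $\n$, the Ricci operator of $\hat\phi$ preserves each copy of $\n_+$ and acts on it as $\grad(W+c)$, computed at $\phi$.
\end{proposition}
\begin{proof}
Write the bracket of $\hat\n_\pm$ as $\mu_0+\mu_1$, where $\mu_0$ is the direct sum and $\mu_1$ is~\eqref{eqn:newbrackets}. The copies of $Z_\pm$ are central for both $\mu_0$ and $\mu_1$, and the copies of $C_\pm$ annihilate the images of both. Hence $[[u,v],w]=\mu_0(\mu_0(u,v),w)$, which gives the Jacobi identity, nilpotency and the first statement.

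To each summand of the bracket, attach the triple of copies in which its three factors lie. This is $(\gamma,\gamma,\gamma)$ for a summand of $\mu_0$ and $(\gamma,\gamma+\epsilon_s,\gamma+3\epsilon_s)$ for a summand of $\mu_1$. The differences of distinct elements of $\{0,1,3\}$ are the six nonzero residues modulo $7$, so two entries of a triple of the second kind determine $s$ and $\gamma$. It follows that different triples never have two entries in common, counted with multiplicity.

Formula~\eqref{eqn:summand} contracts $\nu$ with the bracket of $\hat\n_+$ along two factors. Therefore, a summand of $\nu$ only interacts with the summand of the bracket of $\hat\n_+$ which has the same triple. The triple $(\gamma,\gamma,\gamma)$ contributes $\grad W$ on the copy $\gamma$. By~\eqref{eqn:summand} and~\eqref{eqn:gradports}, the triple $(\gamma,\gamma+\epsilon_s,\gamma+3\epsilon_s)$ contributes
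\[k_s\,\iota_s'o_s\grad\iota_s,\qquad k_s\,\iota_so_s\grad\iota'_s,\qquad k_s\,\iota_s\iota_s'\grad o_s\]
on its first, second and third copy. As $\gamma$ ranges over $\Gamma$, every copy receives each of these three terms once, and their sum is $\grad(k_s\iota_s\iota_s'o_s)$.
\end{proof}

A Lie algebra of step two has a derivation with nonzero trace, so we shall need a summand of step three. Given $a,b\in\R$, let $\lie f$ be the paired Lie algebra with dual bases $e_1,\dotsc,e_4$ and $e^1,\dotsc,e^4$ and brackets
\[[e_1,e_2]=e_3,\quad[e_1,e_3]=e_4,\qquad[e^1,e^2]=2ae^3,\quad[e^1,e^3]=2be^4.\]
On either side, we let $C_\pm$ be spanned by the first two coordinates and $Z_\pm$ by the last basis vector. The first two diagonal entries of $\phi^{-1}$ are inputs $\iota_{\lie f},\iota'_{\lie f}$, and the last diagonal entry of $\phi$ is an output $o_{\lie f}$. These functions do not depend on $a,b$, and they equal $1$ at the given pairing.

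\begin{lemma}
\label{lemma:filiform}
For all $\lambda,p,q\in\R$ there are $a,b,k,k'\in\R$ such that, at the given pairing of $\lie f$,
\[\grad\bigl(W+k\,\iota_{\lie f}^2o_{\lie f}+k'(\iota'_{\lie f})^2o_{\lie f}\bigr)=\lambda\id+p\grad\iota_{\lie f}+q\grad o_{\lie f}.\]
If $\lambda,p,q$ are rational, so are $a,b,k,k'$.
\end{lemma}
\begin{proof}
The right-hand side is diagonal. The left-hand side is
\[a\diag(-1,-1,1,0)+b\diag(-1,0,-1,1)+k\diag(-2,0,0,1)+k'\diag(0,-2,0,1),\]
and these four matrices are linearly independent.
\end{proof}

\section{Rational metrics}
\label{sec:rational}
In this section we introduce the metrics that will appear on the base of our Einstein manifolds. We write $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$ for one-forms and $\Delta f=\dv df$ for functions.

\begin{definition}
A compact submanifold $M\subset\R^m$ without boundary is \emph{rational} if there are polynomials $p_1,\dotsc,p_l\in\Q[x_1,\dotsc,x_m]$ that vanish on $M$ and whose gradients span the normal space at each point of $M$. We denote by $\cR$ the $\Q$-algebra of functions on $M$ of the form $p/q$, where $p,q\in\Q[x_1,\dotsc,x_m]$ and $q$ has no zero on $M$. A covariant tensor field on $M$, in particular a metric, is \emph{rational} if it is a combination of tensor products of the $dx_i$ with coefficients in $\cR$.
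\end{definition}

The following is a form of Nash's theorem (\cite{Nash}); we include a proof in order to control the field of definition.
\begin{lemma}
\label{lemma:nash}
Every closed manifold is diffeomorphic to a rational submanifold. On a rational submanifold, rational metrics are $C^\infty$-dense in the space of pseudo-Riemannian metrics.
\end{lemma}
\begin{proof}
Embed $M$ in $\R^n$ with codimension $k>0$, and let $\pi\colon\mathcal U\to M$ be the nearest point projection of a tubular neighbourhood. Set $v(x)=x-\pi(x)$, and let $L(x)$ be the orthogonal projection on the normal space at $\pi(x)$. The Grassmannian $\mathrm{Gr}$ of orthogonal projections of rank $k$ is a rational submanifold of the space of symmetric matrices, with equations $P^2=P$. On $\mathcal U\times\mathrm{Gr}$, consider the vector bundle whose fibre at $(x,P)$ is the direct sum of the image of $P$ and the space of skew-symmetric matrices that interchange the image and the kernel of $P$. The section
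\[\sigma(x,P)=\bigl(Pv(x),[L(x),P]\bigr)\]
vanishes on $M_0=\{(x,L(x))\mid x\in M\}$. Along $M_0$, the derivative of $\sigma$ in $P$ maps isomorphically onto the second summand, and the derivative in $x$ of the first component is onto. Thus, $\sigma$ is transverse to zero along $M_0$; by dimension, $M_0$ is open in the zero set.

Now replace $v$ and $L$ with polynomial maps with rational coefficients, $C^1$-close to them on a compact neighbourhood of $M$, keeping $L$ symmetric. Near $M_0$, the new section vanishes transversally on a submanifold diffeomorphic to $M_0$. The entries of $\sigma$ and $P^2-P$ show that this submanifold is rational.

For the second statement, write a metric as $\sum g_{ij}dx_i\odot dx_j$ with smooth coefficients, and approximate these with rational polynomials.
\end{proof}

From now on, tensor products of functions are taken over $\Q$. If $\cV\subset\cR$ is a $\Q$-subspace, $\cV\cV$ denotes the span of the products of two elements of $\cV$. We define ring homomorphisms $m_1,m_2,m_3\colon\cR\otimes\cR\otimes\cR\to\cR\otimes\cR$ by letting them map $a\otimes b\otimes c$ to $a\otimes bc$, $b\otimes ac$ and $c\otimes ab$ respectively.

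\begin{lemma}
\label{lemma:ring}
Let $g$ be a rational metric on a rational submanifold $M$. Then:
\begin{enumerate}
\item\label{item:curvature} the Ricci tensor is rational, and $\Delta f$, $g(df,df')$ are in $\cR$ for all $f,f'\in\cR$;
\item\label{item:embedding} every rational symmetric two-tensor is a finite sum $\sum df_r\odot df'_r$, with $f_r,f'_r\in\cR$;
\item\label{item:closure} every finite subset of $\cR$ is contained in a finite-dimensional $\Q$-subspace $\cV\subset\cR$ such that $1\in\cV$ and $\Delta\cV\subset\cV\cV$;
\item\label{item:diagonal} if $\Theta=\sum a_k\otimes b_k\in\cR\otimes\cR$ satisfies $\sum a_kb_k=0$ and $\sum b_k\,da_k=0$ on $M$, there is $\Psi\in\cR\otimes\cR\otimes\cR$ with $m_1\Psi=\Theta$ and $m_2\Psi=m_3\Psi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be the Jacobian matrix of $(p_1,\dotsc,p_l)$. On $M$, the symmetric matrix $J^TJ$ has kernel $TM$, so its characteristic polynomial is $t^{\dim M}\chi(t)$, with $\chi(0)$ nowhere zero. The orthogonal projection on $TM$ is $\Pi=\chi(J^TJ)/\chi(0)$. Hence $\Pi$ has entries in $\cR$, and
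\begin{equation}
\label{eqn:normal}
\id-\Pi=J'J
\end{equation}
for some matrix $J'$ with entries in $\cR$.

(\ref{item:curvature}) The tangent vector fields with components in $\cR$ are the $\cR$-combinations of the $\Pi\partial_i$; they preserve $\cR$ and are closed under brackets. If $g=\sum g_{ij}dx_i\otimes dx_j$, the matrix $\Pi(g_{ij})\Pi+\id-\Pi$ is invertible at each point, so its inverse has entries in $\cR$. Thus, raising indices and taking traces preserve the class of tensors with components in $\cR$. By the Koszul formula, so does the Levi-Civita connection.

(\ref{item:embedding}) This follows from the identity
\[2f\,df'\odot df''=d(ff')\odot df''+d(ff'')\odot df'-df\odot d(f'f'').\]

(\ref{item:closure}) Let $q$ be a common denominator of the given functions, the $\Delta x_i$ and the $g(dx_i,dx_j)$. Set $x_0=1/q$, and let $\cV_d$ be the space of functions on $M$ which are rational polynomials of degree $\leq d$ in $x_0,\dotsc,x_m$. By the chain rule, there is $d_0$ such that $\Delta x_i$ and $g(dx_i,dx_j)$ are in $\cV_{d_0}$ for all $0\leq i,j\leq m$. For $d\geq d_0$ we obtain $\Delta\cV_d\subset\cV_{d+d_0}\subset\cV_d\cV_d$, and it suffices to take $\cV=\cV_d$ with $d$ large.

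(\ref{item:diagonal}) The kernel $I$ of the multiplication $\cR\otimes\cR\to\cR$ is the ideal generated by the elements $f\otimes1-1\otimes f$, and their classes define a derivation $\partial\colon\cR\to I/I^2$ over $\Q$. By hypothesis $\Theta$ is in $I$, and its class is $\sum b_k\partial a_k$. Writing each $a_k$ as a quotient of polynomials, the Leibniz rule gives a row vector $c$ with entries in $\cR$ such that
\[\sum b_k\partial a_k=\sum c_j\partial x_j,\qquad\sum b_k\,da_k=\sum c_j\,dx_j.\]
The second expression is zero, so $c\Pi=0$, and $c=(cJ')J$ by~\eqref{eqn:normal}. Hence $\sum c_j\partial x_j$ is a combination of the $\partial p_i$, which vanish because $p_i=0$ in $\cR$. This proves that $\Theta\in I^2$, i.e.\ $\Theta$ is a sum of terms
\[(a\otimes b)(f\otimes1-1\otimes f)(f'\otimes1-1\otimes f').\]
We can take for $\Psi$ the corresponding sum of terms
\[(a\otimes b\otimes1)(f\otimes1\otimes1-1\otimes f\otimes1)(f'\otimes1\otimes1-1\otimes1\otimes f').\qedhere\]
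\end{proof}
Part~\ref{item:embedding} is an elementary algebraic counterpart of the isometric embedding theorem for flat indefinite targets (\cite{Greene}).

\section{From closed manifolds to Einstein manifolds\textellipsis}
\label{sec:products}
In this section we let the pairing depend on a point of a pseudo-Riemannian manifold $(M,g)$. Let $G$ be the simply connected Lie group of a paired Lie algebra $\n$, and let $\phi$ be a smooth map from $M$ to the space of pairings. We obtain a metric $\tilde g$ on $M\times G$ by declaring that the factors are orthogonal, $M\times\{p\}$ has the metric $g$, and $\{x\}\times G$ has the left-invariant metric determined by $\phi(x)$. Let $\theta=\phi^{-1}d\phi$; this is a one-form on $M$ with values in $\lie{gl}(\n_+)$.

\begin{lemma}
\label{lemma:reduction}
The submanifolds $M\times\{p\}$ are totally geodesic. Suppose that $\Tr\theta=0$ and
\begin{gather}
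2(\ric_g-\lambda g)=\Tr(\theta\otimes\theta),\label{eqn:base}\\
R=\lambda\id+\tfrac12\dv\theta,\label{eqn:fibre}\\
\Tr\bigl((\theta\oplus\theta^T)\circ\ad v\bigr)=0,\qquad v\in\n,\label{eqn:mixed}
\end{gather}
where $R\oplus R^T$ is the Ricci operator of $\phi(x)$. Then $\tilde g$ is Einstein, with Einstein constant $\lambda$.
\end{lemma}
\begin{proof}
In product coordinates, write $\tilde g=g_{ij}(x)dx^idx^j+h_{ab}(x,y)dy^ady^b$ and $L_i=\frac12h^{-1}\partial_ih$. Besides those of $g$ and $h$, the only nonzero Christoffel symbols are $\Gamma^a_{ib}=(L_i)^a_b$ and $\Gamma^i_{ab}=-g^{ij}(hL_j)_{ab}$. This gives the first statement. When $\Tr L_i=0$, it also gives (compare \cite[Chapter~9]{Besse})
\[\widetilde\ric_{ij}=(\ric_g)_{ij}-\Tr(L_iL_j),\quad\widetilde\Ric{}^a_b=(\Ric_h-\dv_gL)^a_b,\quad\widetilde\ric_{ia}=(\dv_hL_i)_a.\]
In our case, $L=\frac12(\theta\oplus\theta^T)$ is left-invariant and self-adjoint. Since $G$ is unimodular, the Koszul formula yields $(\dv_hL_i)(v)=\Tr(L_i\circ\ad v)$. Thus,~\eqref{eqn:base}--\eqref{eqn:mixed} are the three components of the Einstein equation.
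\end{proof}

We can now prove our main result.
\begin{theorem}
\label{thm:main}
Let $M$ be a closed manifold and $\lambda$ a real number. Then there is a compact nilmanifold $F$ of step three such that $M\times F$ has a pseudo-Riemannian Einstein metric with Einstein constant $\lambda$.

More precisely, every pseudo-Riemannian metric on $M$ is a $C^\infty$ limit of metrics $g$ with the following property: for some $F$, there is such an Einstein metric for which the factors are orthogonal, each $M\times\{p\}$ is totally geodesic and isometric to $(M,g)$, and each $\{x\}\times F$ carries a neutral metric induced by a left-invariant one. If $M$ is a rational submanifold and $\lambda\in\Q$, every rational metric has this property.
\end{theorem}
\begin{proof}
By rescaling and Lemma~\ref{lemma:nash}, it suffices to prove the last statement. Let $M$, $g$ and $\lambda$ be rational.

\smallskip
\emph{Step 1: the blocks.} Let $U$ be a $2\times2$ matrix with entries in $\cR$ and determinant one. We associate with $U$ two families of pairings on the abelian paired Lie algebra $\R^2\oplus\R^2$, parametrized by $M$.
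\begin{itemize}
\item In the \emph{output block}, $Z_\pm$ is the whole space, $C_\pm=0$ and $\phi=U$. The four entries of a pairing are outputs $u_{kl}$.
\item In the \emph{input block}, $C_\pm$ is the whole space, $Z_\pm=0$ and $\phi=U^{-1}$. The four entries of the inverse of a pairing are inputs $u_{kl}$.
\end{itemize}
In both cases, $u_{kl}$ takes the value $U_{kl}(x)$ at $\phi(x)$. Define
\[\tau_\pm(U)=\bigl(\pm\lambda\id+\tfrac12\dv(U^{-1}dU)\bigr)U^{-1};\]
these matrices have entries in $\cR$. We claim that
\begin{equation}
\label{eqn:demand}
\lambda\id+\tfrac12\dv\theta=\sum_{k,l}\tau_\pm(U)_{lk}\grad u_{kl},
\end{equation}
with the upper sign for the output block and the lower sign for the input block. In the first case, the right-hand side is $\tau_+(U)U$, and the claim is clear. In the second case, it is $-U\tau_-(U)$; moreover $\theta=-dU\,U^{-1}$, so $\dv\theta=-U\dv(U^{-1}dU)U^{-1}$, and the claim follows.

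\smallskip
\emph{Step 2: the Bianchi identity.} By Lemma~\ref{lemma:ring}, we can write
\[2(\ric_g-\lambda g)=\sum_{r=1}^\rho df_r\odot df'_r,\qquad f_r,f_r'\in\cR.\]
For a parameter $\kappa\in\Q$, to be fixed later, set
\[U_r=\begin{pmatrix}1&\kappa f_r\\0&1\end{pmatrix}\begin{pmatrix}1&0\\f'_r&1\end{pmatrix},\qquad\theta_r=U_r^{-1}dU_r.\]
Then $\Tr\theta_r=0$ and $\Tr(\theta_r\otimes\theta_r)=\kappa\,df_r\odot df'_r$, so
\begin{equation}
\label{eqn:kinetic}
\sum_r\Tr(\theta_r\otimes\theta_r)=2\kappa(\ric_g-\lambda g).
\end{equation}
For any form $\vartheta=U^{-1}dU$, the tensor $\Sigma=\Tr(\vartheta\otimes\vartheta)$ satisfies
\[(\dv\Sigma-\tfrac12d\Tr_g\Sigma)_j=\Tr\bigl((\dv\vartheta)\vartheta_j\bigr)+g^{ik}\Tr\bigl(\vartheta_k(\nabla_i\vartheta_j-\nabla_j\vartheta_i)\bigr).\]
By the Maurer-Cartan equation, the last term is $-g^{ik}\Tr([\vartheta_k,\vartheta_i]\vartheta_j)=0$. Applying the contracted Bianchi identity to~\eqref{eqn:kinetic}, we find
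\begin{equation}
\label{eqn:bianchi}
\sum_r\Tr\bigl((\dv\theta_r)\theta_r\bigr)=0.
\end{equation}
Consider now
\[\Theta=\sum_{r,k,l}(U_r)_{kl}\otimes\tau_+(U_r)_{lk}-2\lambda\rho\,(1\otimes1).\]
We have $\Tr(\tau_+(U_r)U_r)=2\lambda$, and $\sum_r\Tr(\tau_+(U_r)dU_r)=0$ by~\eqref{eqn:bianchi}. Therefore, part~\ref{item:diagonal} of Lemma~\ref{lemma:ring} provides an element $\Psi$ with
\begin{equation}
\label{eqn:psi}
m_1\Psi=\Theta,\qquad m_2\Psi=m_3\Psi=0.
\end{equation}

\smallskip
\emph{Step 3: the auxiliary fields.} The entries of $U_r$ and $\tau_+(U_r)$ are polynomials in $\kappa$ with coefficients in $\cR$. As $\kappa$ varies, the elements $\Theta$ span a finite-dimensional space, on which we can choose $\Psi$ to depend linearly on $\Theta$. By part~\ref{item:closure} of Lemma~\ref{lemma:ring}, there is a finite-dimensional $\cV\subset\cR$ with $1\in\cV$ and $\Delta\cV\subset\cV\cV$ such that, \emph{for all} $\kappa\in\Q$, the entries of $U_r$ and $\tau_+(U_r)$ are in $\cV$ and $\Psi\in\cV\otimes\cV\otimes\cV$.

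Choose a basis $1,w_1,\dotsc,w_\ell$ of $\cV$ over $\Q$, and set
\begin{equation}
\label{eqn:unipotent}
V_j=\begin{pmatrix}1&w_j\\0&1\end{pmatrix},\quad\text{so that}\quad\tau_\pm(V_j)=\begin{pmatrix}\pm\lambda&\frac12\Delta w_j\mp\lambda w_j\\0&\pm\lambda\end{pmatrix}.
\end{equation}
Let $\n$ be the direct sum of $\lie f$, the output blocks of the $U_r$, and both the output and the input blocks of the $V_j$. Let $\phi(x)$ be the direct sum of the pairings, constant on $\lie f$. We call \emph{basic} the inputs and outputs $\iota_{\lie f},\iota'_{\lie f},o_{\lie f}$ and the entries $u_{kl}$ of the blocks. Allowing zero coefficients, any cubic in the basic inputs and outputs can be written with
\[S=(4\ell+2)^2(4\rho+4\ell+1)\]
terms. This number does not depend on $\kappa$, and we now fix $\kappa=7^{-S}$.

\smallskip
\emph{Step 4: the cubic.} We will construct a cubic $c$ in the basic inputs and outputs, with rational coefficients, such that
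\begin{equation}
\label{eqn:goal}
\grad(W+c)=\lambda\id+\tfrac12\dv\theta\quad\text{at }\phi(x),\text{ for all }x\in M.
\end{equation}
Define $\Q$-linear maps $w\mapsto\iota[w]$, $w\mapsto o[w]$ on $\cV$ by setting $\iota[1]=\iota_{\lie f}$, $o[1]=o_{\lie f}$, and letting $\iota[w_j]$, $o[w_j]$ be the entry $u_{12}$ of the input and the output block of $V_j$. Both $\iota[w]$ and $o[w]$ take the value $w(x)$ at $\phi(x)$.

Let $u$ range over the entries of all the blocks. Denote by $w_u\in\cV$ its value along $\phi$, and by $t_u$ the coefficient of $\grad u$ in~\eqref{eqn:demand}. The right-hand side of~\eqref{eqn:goal} is then $\lambda\id_{\lie f}+\sum t_u\grad u$, where $\id_{\lie f}$ is the projection on $\lie f_+$. By the choice of $\cV$, each $t_u$ is a finite sum $\sum w'w''$ of products of elements of $\cV$. Set
\[c_1=\sum_{u\text{ output}}\sum\iota[w']\,\iota[w'']\,(u-o[w_u])+\sum_{u\text{ input}}\sum(u-\iota[w_u])\,\iota[w']\,o[w''].\]
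The factors in round brackets vanish at $\phi(x)$, so
\begin{equation}
\label{eqn:c1}
\grad c_1=\sum_ut_u\grad u-\sum_{u\text{ output}}t_u\grad o[w_u]-\sum_{u\text{ input}}t_u\grad\iota[w_u].
\end{equation}
The last two sums only depend on the elements $\sum w_u\otimes t_u$ of $\cV\otimes\cR$. In a block of $V_j$, the nonconstant entry of $\tau_\pm(V_j)$ is the coefficient of $u_{21}$, whose value is zero. Hence~\eqref{eqn:unipotent} gives
\begin{equation}
\label{eqn:remainder}
\sum_{u\text{ output}}w_u\otimes t_u=\Theta+2\lambda(\rho+\ell)(1\otimes1),\qquad\sum_{u\text{ input}}w_u\otimes t_u=-2\lambda\ell(1\otimes1).
\end{equation}
Write $\Psi=\sum w\otimes w'\otimes w''$, with factors in $\cV$, and set $c_2=\sum o[w]\,\iota[w']\,\iota[w'']$. Then
\[\grad c_2=\sum w'w''\grad o[w]+\sum ww''\grad\iota[w']+\sum ww'\grad\iota[w''].\]
By~\eqref{eqn:psi}, the second and third sums are zero, and the first cancels the contribution of $\Theta$ to~\eqref{eqn:c1}. Using~\eqref{eqn:remainder}, we obtain
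\[\grad(c_1+c_2)=\sum_ut_u\grad u-2\lambda(\rho+\ell)\grad o_{\lie f}+2\lambda\ell\grad\iota_{\lie f}.\]
Finally, by Lemma~\ref{lemma:filiform} we can choose rational structure constants on $\lie f$ and a rational cubic $c_3$ such that
\[\grad(W+c_3)=\lambda\id_{\lie f}+2\lambda(\rho+\ell)\grad o_{\lie f}-2\lambda\ell\grad\iota_{\lie f}.\]
Thus, $c=c_1+c_2+c_3$ satisfies~\eqref{eqn:goal}.

\smallskip
\emph{Step 5: the Einstein metric.} Write $c$ with $S$ terms and apply Proposition~\ref{prop:superposition}. We obtain a paired Lie algebra $\hat\n$ of step three, with rational structure constants, and a family of pairings $\hat\phi(x)$. The form $\hat\theta=\hat\phi^{-1}d\hat\phi$ consists of $7^S$ copies of $\theta$, and it is trace-free. We check the hypotheses of Lemma~\ref{lemma:reduction}.

Equation~\eqref{eqn:fibre} is~\eqref{eqn:goal}. Neither $\lie f$ nor the blocks of the $V_j$ contribute to $\Tr(\theta\otimes\theta)$, so~\eqref{eqn:base} follows from~\eqref{eqn:kinetic} and $7^S\kappa=1$. For~\eqref{eqn:mixed}, observe that $\hat\theta\oplus\hat\theta^T$ is block diagonal and vanishes on the copies of $\lie f$. On the other hand, the diagonal block of $\ad v$ is zero on each output block, which is central, and on each input block, whose coordinates annihilate the derived algebra.

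Therefore, $M\times G$ is Einstein, where $G$ is the simply connected group of $\hat\n$. A simply connected nilpotent Lie group with rational structure constants has a cocompact lattice $\Lambda$ (\cite{Malcev}), and the metric descends to $M\times F$, with $F=\Lambda\backslash G$.
\end{proof}

\begin{corollary}
\label{cor:orbitspace}
For every $\lambda\in\R$, every closed manifold is the orbit space of a free, proper, isometric action of a nilpotent Lie group on a pseudo-Riemannian Einstein manifold with Einstein constant $\lambda$. The Riemannian metrics that occur as quotient metrics are dense among all Riemannian metrics.
\end{corollary}
Thus, the theorems of \cite{BLunimodular,MW} recalled in the introduction have no indefinite analogue, even if the metric is required to be positive definite in the directions orthogonal to the orbits.

\section{\textellipsis and from nilpotent Lie algebras to nilsolitons}
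\label{sec:nilsolitons}
We now turn to left-invariant metrics, where there is an obstruction. Every metric on a nilpotent Lie algebra $\g$ satisfies
\begin{equation}
\label{eqn:trace}
\Tr(\Ric\circ X)=0,\qquad X\in\Der\g
\end{equation}
(see \cite[Theorem~3.8]{CREinstein}). By \cite[Theorem~1]{Nikolayevsky}, $\g$ has a diagonalizable derivation $N$ with rational eigenvalues such that $\Tr(NX)=\Tr X$ for all derivations $X$; it is unique up to automorphisms, and is called the \emph{Nikolayevsky derivation}. If~\eqref{eqn:nilsoliton} holds with $\lambda\neq0$, the semisimple part of $-D/\lambda$ is a Nikolayevsky derivation (\cite[Theorem~2.1]{CR}). A solution need not exist, even if all signatures are allowed.

\begin{example}
\label{ex:needed}
Let $\g$ be the Lie algebra with nonzero brackets
\[[e_1,e_2]=e_7,\quad[e_1,e_3]=e_8,\quad[e_1,e_4]=e_9,\quad[e_2,e_5]=e_{10},\quad[e_2,e_6]=e_{11}.\]
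Every derivation $X$ satisfies $X_{kk}=X_{ii}+X_{jj}$ whenever $[e_i,e_j]=e_k$. Adding these relations over the last four brackets, one sees that the Nikolayevsky derivation is $N=\frac14\diag(2,2,3,3,3,3,4,5,5,5,5)$. Suppose that~\eqref{eqn:nilsoliton} holds with $\lambda\neq0$. Up to an automorphism, the semisimple part of $D$ is $-\lambda N$, so $\Ric e_7=0$. Since $D$ is self-adjoint, the eigenspaces of $N$ are orthogonal; in particular, $\Span{e_1,e_2}$ and $\Span{e_7}$ are nondegenerate. Then~\eqref{eqn:ricci} gives $\ric(e_7,e_7)\neq0$, a contradiction.
\end{example}

We will see that the difficulty disappears when a summand is added. A paired Lie algebra with a fixed pairing and system of ports is \emph{graded} if it is endowed with a diagonalizable derivation $N$ of $\n_+$ with rational eigenvalues, called \emph{weights}, such that $N^T$ is a derivation of $\n_-$ and the ports are sums of weight spaces. An input or output has weight $w$ if it is defined by two elements of the weight spaces relative to $w$, or of their duals. A cubic is \emph{homogeneous} if in each term the two inputs have weights whose sum is the weight of the output. In this case, the brackets~\eqref{eqn:newbrackets} preserve the grading, and $N\oplus N^T$ extends to a derivation of $\hat\n$.

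Using the pairing, we view $C_-$ as a subspace of $\n_+$ and $Z_-$ as a subspace of $\n_+^*$.

\begin{proposition}
\label{prop:completion}
Let $\n$ be a graded paired Lie algebra such that
\begin{equation}
\label{eqn:absorbable}
R-\lambda(\id-N)\in C_+\otimes C_-+Z_-\otimes Z_+.
\end{equation}
Then there are a graded paired Lie algebra $\lie e$ and a homogeneous cubic $c$ on $\n\oplus\lie e$ such that $\grad(W+c)=\lambda(\id-N)$ on $\n_+\oplus\lie e_+$. If all the weights of $\n$ are zero, the same can be assumed of $\lie e$.
\end{proposition}
\begin{proof}
Assume first that some weight is nonzero. Choose integers $q$ and $m\geq2q$, with $q$ positive and even, so that all weights belong to $\mathcal A=\{j/q\mid j\in\Z,\ |j|\leq m\}$. An \emph{input line} is the abelian paired Lie algebra $\R\oplus\R$ with $C_\pm$ the whole space, and an \emph{output line} is the same with $Z_\pm$ the whole space. Let $\lie e$ be the direct sum of $\lie f$, in weight zero, and, for each nonzero $w\in\mathcal A$, one output line and at least one input line of weight $w$. We can choose the numbers of input lines so that
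\begin{equation}
\label{eqn:balance}
\Tr\bigl(N(\id-N)\bigr)=0\quad\text{on }\n_+\oplus\lie e_+.
\end{equation}
Indeed, this trace is an even integer if the multiplicity of each nonzero weight is divisible by $2q^2$. It can then be made zero by adding lines of weight $\frac12$ or $2$, which contribute $\frac14$ and $-2$ each.

For each $w\in\mathcal A$ we now have an input $\iota_w$ and an output $o_w$ on $\lie e$, of weight $w$ and value $1$, where $\iota_0=\iota_{\lie f}$ and $o_0=o_{\lie f}$. Let $K$ be the endomorphism which is zero on $\lie f_+$ and equals $\lambda(\id-N)-R$ on the other summands. It commutes with $N$. By~\eqref{eqn:gradports} and~\eqref{eqn:absorbable}, it is a linear combination of gradients of inputs and outputs, each of which has a weight.

Write $\equiv$ for equality modulo gradients of homogeneous cubics, at the given pairing $\phi$. If $\iota$ and $o$ have weight $w$, the cubics $(\iota-\iota(\phi)\iota_w)\iota_0o_w$ and $\iota_w\iota_0(o-o(\phi)o_w)$ show that
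\[\grad\iota\equiv\iota(\phi)\grad\iota_w,\qquad\grad o\equiv o(\phi)\grad o_w.\]
The cubics $\iota_w\iota_0o_w$ and $\iota_v\iota_wo_{v+w}$ show that
\[\grad o_w\equiv-\grad\iota_w-\grad\iota_0,\qquad\grad\iota_{v+w}\equiv\grad\iota_v+\grad\iota_w-\grad\iota_0\]
whenever $v,w,v+w\in\mathcal A$. Consequently, $K\equiv p\grad\iota_0+p'\grad\iota_{1/q}$ for some $p,p'\in\R$.

Apply the functional $\Tr(N\circ\cdot\,)$ to this relation. Homogeneous cubics, $W$ and $\iota_0$ are constant along $\phi\circ e^{tN}$, so the functional vanishes on their gradients. By~\eqref{eqn:balance}, it also vanishes on $K$. Its value on $\grad\iota_{1/q}$ is $-1/q$, so $p'=0$. Hence $K=\grad c_1+p\grad\iota_{\lie f}$ for a homogeneous cubic $c_1$. By Lemma~\ref{lemma:filiform}, we can choose the structure constants of $\lie f$ and a cubic $c_2$ of weight zero so that $\grad(W+c_2)=\lambda\id+p\grad\iota_{\lie f}$ on $\lie f_+$. Then $c=c_1+c_2$ has the required property.

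If all weights are zero, the same argument applies with $\mathcal A=\{0\}$ and $\lie e=\lie f$, and the term $p'\grad\iota_{1/q}$ does not appear.
\end{proof}

\begin{theorem}
\label{thm:summand}
Let $\g$ be a nilpotent Lie algebra with Nikolayevsky derivation $N$, and let $\lambda\neq0$. Then there are a nilpotent Lie algebra $\lie h$, a diagonalizable derivation $N'$ of $\lie h$ and a neutral metric on the direct sum of Lie algebras $\g\oplus\lie h$ such that
\[\Ric=\lambda\id-\lambda(N\oplus N').\]
If $N=0$, one can take $N'=0$.
\end{theorem}
\begin{proof}
Set $T=\lambda(\id-N)$. The functional $X\mapsto\Tr(TX)$ on $\lie{gl}(\g)$ vanishes on $\Der\g$, which is the kernel of the map $X\mapsto X[\cdot,\cdot]-[X\cdot,\cdot]-[\cdot,X\cdot]$. It therefore factors through this map: there is a tensor $\nu_0=\sum_r\xi_r\otimes(x_r\wedge y_r)$ in $\g^*\otimes\Lambda^2\g$ such that
\[\Tr(TX)=\frac12\sum_r\xi_r\bigl(X[x_r,y_r]-[Xx_r,y_r]-[x_r,Xy_r]\bigr).\]
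Equivalently, $T=A+B$, where
\[Av=\frac12\sum_r\xi_r(v)[x_r,y_r],\qquad Bv=-\frac12\sum_r\bigl(\xi_r([v,y_r])x_r+\xi_r([x_r,v])y_r\bigr).\]
Replacing $\nu_0$ with its component of weight zero, we can assume that it is $N$-invariant; then $A$ and $B$ commute with $N$.

The tensor $\nu_0$ need not define a Lie bracket on $\g^*$, so we enlarge $\g$. Let $\g_1,\g_2,\g_3$ be copies of the graded vector space $\g$, and let $v_i\in\g_i$ be the copy of $v\in\g$. Let $t$ be a further vector, of weight zero, and consider the direct sum of Lie algebras
\[\n_+=\g\oplus\bigl(\R t\oplus\g_1\oplus\g_2\oplus\g_3\bigr),\]
where the only nonzero brackets in the second summand are $[t,v_1]=v_2$ and $[t,v_2]=v_3$. Write $\bar v=v+v_2$ for $v\in\g$, and define linear maps $\pi\colon\n_+\to\g$, $H\colon\n_+\to\n_+$ by
\[\pi(v)=v,\quad\pi(v_2)=-v,\qquad Hv=(Bv)_1,\quad Hv_2=-(Bv)_1,\quad Hv_3=\overline{Av},\]
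letting them be zero on the remaining summands. Set
\[\nu(e)=\sum_r\xi_r(\pi e)\,\bar x_r\wedge\bar y_r-2\,t\wedge He,\qquad e\in\n_+.\]
If $V=\R t\oplus\g_1\oplus\{\bar v\mid v\in\g\}$, then $\nu(V)=0$ and $\nu(\n_+)\subset\Lambda^2V$. Thus, $\nu$ makes $\n_-=\n_+^*$ into a graded nilpotent Lie algebra of step at most two, in which the annihilator of $V$ is central and contains all brackets.

We compute $R$ using~\eqref{eqn:summand}. The first term of $\nu$ contributes
\[v\mapsto Av+\overline{Bv},\qquad v_2\mapsto-Av,\]
and zero on $\R t\oplus\g_1\oplus\g_3$. The second contributes
\[e\mapsto[H,\ad t]\,e+\Tr(H\circ\ad e)\,t.\]
For $e\in\g$, the map $H\circ\ad e$ takes values in $\g_1$ and vanishes on $\g_1$. For $e\in\g_i$, it is only nonzero on $t$, and the image of $H$ has no component along $t$. In either case the trace is zero. Adding the two contributions, we find
\[Rv=Tv,\quad Rv_2=(Tv)_2,\quad Rv_1=-(Bv)_1,\quad Rv_3=-(Av)_3,\quad Rt\in\R t.\]

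Now choose the ports
\[C_+=(\R t\oplus\g_1)^*,\qquad C_-=\R t\oplus\g_1,\qquad Z_+=\g_3,\qquad Z_-=\g_3^*,\]
where covectors are extended by zero to the other summands. The endomorphism $R-\lambda(\id-N)$ vanishes on $\g\oplus\g_2$ and preserves both $\R t\oplus\g_1$ and $\g_3$, so~\eqref{eqn:absorbable} holds. Applying Proposition~\ref{prop:completion} and then Proposition~\ref{prop:superposition}, we obtain a nilpotent Lie algebra with a neutral metric such that $\Ric=\lambda(\id-\hat N)$, where $\hat N$ is the derivation that defines the grading. If $N=0$, then $\hat N=0$.

Since $C_+$ annihilates $\g$ and $Z_+$ lies in the complementary ideal, the brackets~\eqref{eqn:newbrackets} do not involve the copies of $\g$. Hence any one of these copies is a direct summand, with a graded complement $\lie h$.
\end{proof}
The summand $\g$ is isotropic in this construction, so the direct sum is not orthogonal.

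\begin{corollary}
\label{cor:einstein}
A nilpotent Lie algebra $\g$ is a direct summand of a nilpotent Lie algebra with an Einstein metric of nonzero scalar curvature if and only if all derivations of $\g$ are traceless.
\end{corollary}
\begin{proof}
A derivation of a summand extends by zero to the sum, so the condition is necessary by~\eqref{eqn:trace}. Conversely, it implies that $N=0$, and Theorem~\ref{thm:summand} applies.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:einstein}, the product of a torus of positive dimension and a nilmanifold never has an Einstein metric of nonzero scalar curvature induced by a left-invariant metric on the product group. By Theorem~\ref{thm:main}, some of these products have one which is not left-invariant.
\end{remark}

Recall from \cite[Corollary~4.7]{CR} (see also \cite{Yan}) that a nilsoliton with $\Tr D\neq0$ has an \emph{Einstein extension} of pseudo-Iwasawa type, with Einstein constant $\lambda$. This is the Lie algebra $\g\rtimes_D\Span{e_0}$, with the metric $\langle,\rangle+(\Tr D)e^0\otimes e^0$; its nilradical is $\g$. If $\Ric=\lambda(\id-N)$, with $\lambda\neq0$ and $N$ a nonzero diagonalizable derivation, then~\eqref{eqn:trace} gives $\Tr N=\Tr N^2>0$, so the extension exists. Applying Theorem~\ref{thm:summand} to $\g\oplus\R$, whose Nikolayevsky derivation is nonzero, we obtain:
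\begin{corollary}
\label{cor:solv}
Every nilpotent Lie algebra is a direct summand of the nilradical of a pseudo-Iwasawa Einstein solvable Lie algebra of nonzero scalar curvature.
\end{corollary}

Finally, we consider two questions raised in \cite{CR}, at the end of Section~2 and in the introduction respectively.
\begin{proposition}
\label{prop:questions}
Let $\lambda\neq0$.
\begin{enumerate}
\item There is a nilsoliton with $\Ric=\lambda\id+D$, where $D$ is nilpotent and nonzero.
\item There is a nilpotent Lie algebra with two nilsoliton metrics, both with constant $\lambda$ and $\Tr D\neq0$, whose Einstein extensions are not isomorphic as Lie algebras.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the paired Lie algebra of weight zero with dual bases $e_1,\dotsc,e_6$ and $e^1,\dotsc,e^6$ and brackets
\[[e_1,e_2]=e_3,\quad[e_4,e_5]=e_6,\qquad[e^1,e^2]=-2\lambda e^3,\quad[e^4,e^5]=-2\lambda e^6.\]
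For the second statement, add an abelian summand $\R\oplus\R$ of weight one. On the six-dimensional part $R=\lambda\diag(1,1,-1,1,1,-1)$, so~\eqref{eqn:absorbable} holds with $C_\pm=0$, $Z_+=\Span{e_3,e_6}$ and $Z_-=\Span{e^3,e^6}$. Let $\lie e$ and $c$ be given by Proposition~\ref{prop:completion}, and let $\phi$ be the pairing on $\n\oplus\lie e$.

Enlarge $C_+$ by adding $e^1,e^4$, and $C_-$ by adding $\phi(e_2),\phi(e_5)$. Let $\iota$ and $\iota'$ be the inputs defined by $(e^1,\phi(e_2))$ and $(e^4,\phi(e_5))$, and let $\hat\n$ be the Lie algebra associated by Proposition~\ref{prop:superposition} with the homogeneous cubic $c+\iota\iota'o_{\lie f}$.

For $s\in\R$, the map $Y_s=\id-s\,e^5\otimes e_4$ is an automorphism of $\n_+\oplus\lie e_+$ that commutes with $N$ and fixes the elements of the ports used in $c$. Hence $W+c$ is invariant under composition with $Y_s$, and its gradient at $\phi_s=\phi\circ Y_s$ is still $\lambda(\id-N)$. Since $\iota(\phi_s)=0$ and $\iota'(\phi_s)=s$, at $\phi_s$ we have
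\[\grad(W+c+\iota\iota'o_{\lie f})=\lambda(\id-N)-sE,\qquad E=e^1\otimes e_2.\]
Both $E$ and $E^T$ are derivations; they vanish on $Z_\pm$, and their images are annihilated by $C_\pm$. Therefore, the copies of $E\oplus E^T$ define a derivation $\hat E$ of $\hat\n$. This derivation is nilpotent, commutes with the grading derivation $\hat N$, and is nonzero on $\hat\n/[\hat\n,\hat\n]$. Thus, each $\hat\phi_s$ is a nilsoliton metric on $\hat\n$, with
\[D_s=-\lambda\hat N-s\hat E.\]
Without the abelian summand, $\hat N=0$, and $s=1$ gives the first statement. With it, $\hat N\neq0$, so $\Tr D_0=\Tr D_1\neq0$. Every element of $\hat\n\rtimes_{D_0}\R$ acts semisimply on the abelianization of the nilradical, whereas $D_1$ does not. Hence the two extensions are not isomorphic.
\end{proof}

\end{document}
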